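\documentclass[twocolumn,prl]{revtex4}
\usepackage{amsmath,amssymb}
\def\cp#1{\mathbf{#1}}
\def\Y{\mathcal{Y}}
\def\D{\mathcal{D}}

\begin{document}

\title{Cutoff-free Short-range Boundary Condition and Persistent Molecules for Spin-orbit Coupled Fermions Near p-wave Resonances}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive the short-range boundary condition (BC) for two spin-1/2 fermions near a p-wave resonance, for any linear spin-orbit coupling (SOC), Zeeman field and total momentum. The starting point is a spin-dependent multichannel interaction of finite range $r_0$. The BC is Hermitian and contains no matching radius. We prove that it reproduces scattering and bound states up to corrections of order $(qr_0)^2$ relative to its leading terms, where $q$ is the momentum scale of the collision and of the SOC. Besides the usual resonance parameters it needs exactly three real constants. They are the same for every SOC, and the free-space phase shifts do not determine them. For isotropic SOC we obtain the molecular spectrum in closed form and show that, at negative s-wave scattering length, two molecules persist across the resonance. Their previously reported disappearance comes from a matching rule that does not conserve probability.
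\end{abstract}

\maketitle

Most theories of ultracold gases replace the interatomic potential by a boundary condition (BC) at zero separation \cite{Chin}. Synthetic spin-orbit coupling (SOC) \cite{Lin,Wang,Cheuk} mixes partial waves at all distances, so this replacement has to be justified again. Near an s-wave resonance the answer is known. The wave function acquires a local spin rotation, and the scattering length remains the relevant parameter \cite{Cui12,Zhang}. Models built on this basis predict, for example, that SOC can bind a pair at negative scattering length \cite{Vijay}.

The p-wave case is harder. Cui \cite{Cui17} showed that the conventional p-wave BC fails under isotropic SOC and proposed a replacement. That BC is imposed at the potential range and assumes that SOC is absent inside the potential. It led to the conclusion that no molecule exists in a window around the resonance. Guan and Blume \cite{Guan} kept the SOC at all distances. For a spin-independent potential, isotropic SOC and total momentum $\cp K=0$, they found that the collision energy is shifted differently in each channel. Peng, Zhang, Tan and Jiang \cite{Peng} studied isotropic SOC at $\cp K=0$ and total angular momentum $J=0$, and introduced two new scattering parameters. Four more were added at the next order \cite{ZhangPeng}. The analogous problem in one dimension was treated in Ref.~\cite{Qin}. A p-wave Feshbach resonance, however, is spin dependent, and it generally does not lie in a single $J$ sector. These works leave open what the BC is in that case, how many parameters it needs, and how accurate it is.

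Here we answer these questions for finite-range interactions and arbitrary linear SOC, Zeeman field and $\cp K$. The BC is Eq.~(\ref{BC}) and its error is bounded in Eq.~(\ref{error}). It contains three constants, given by integrals of zero-energy wave functions without SOC, and none of them can be removed. One comes from virtual d-waves and is invisible at $J=0$. The energy shifts of Ref.~\cite{Guan} follow as a special case, and the two parameters of Ref.~\cite{Peng} turn out to be dependent. For the potential of Ref.~\cite{Cui17} we find that the molecules do not vanish.

We begin with the interaction, setting $\hbar=m=1$. By Fermi statistics the singlet part of the relative wave function is even in $\cp r$ and the triplet part is odd. The interaction $V$ is a bounded Hermitian operator that conserves parity and acts only at $r<r_0$. In the singlet partial wave $l$ it is a real radial potential $V_l$, local or not, and we write $h_l=-\partial_r^2+l(l+1)/r^2+V_l$. The s-wave channel is $\Y_s=|00\rangle/\sqrt{4\pi}$. Its zero-energy solution $u_s$ equals $1-r/a_s$ for $r>r_0$. We assume $a_s\neq0$ and allow $a_s=\infty$.

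The triplet sector may include closed channels, confined to $r<r_0$ by a hard wall, with kinetic energy $H_c>0$. Among the nine triplet p-wave channels, an orthonormal set $\Y_\mu(\hat{\cp r})$ is resonant. $V$ does not couple these to each other or to other open channels, and on resonance it acts in each of them by the same real radial potential. Each then holds a zero-energy bound state $\phi_\mu$ with open component $u_p\Y_\mu/r$, where $u_p=1/r$ for $r>r_0$. We assume that there is no other zero-energy bound state. The two-channel square well of Ref.~\cite{Cui17} is of this type, with one resonant channel $\Y_p=Y_{10}|10\rangle$.

Let $N=\|\phi_\mu\|^2$ and $N_o=\int_0^\infty u_p^2\,dr$, so that $N_o/N$ is the open-channel fraction. The scattering volume and effective range are defined by $k^3\cot\delta_\mu=-1/v_\mu+r_pk^2/2$, and $r_p=-2N$ on resonance \cite{Pricoupenko}. For $l=0,2$ we also define
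\begin{equation}
w_l=V_l(ru_p)-r\sigma,\qquad \sigma=u_p''-2u_p/r^2 ,
\end{equation}
which vanish for $r>r_0$. Let $y_l$ be the regular solution of $h_ly_l=w_l$ with $y_0\propto r$ and $y_2\propto r^{-2}$ for $r>r_0$. The three constants are
\begin{equation}
\gamma_{sp}=\int u_sw_0\,dr,\qquad \gamma_l=\int(ru_p-y_l)\,w_l\,dr . \label{gamma}
\end{equation}
They are inverse lengths. For a single-channel triplet potential $V_p(r)$ and local $V_l$, one has $w_l=r(V_l-V_p)u_p$. All three therefore vanish for a spin-independent central interaction.

We now add the SOC, which acts on the open channels at all distances. Each atom has the Hamiltonian $\cp p^2/2+\boldsymbol\alpha\cdot\cp p+\zeta$, with arbitrary Hermitian spin matrices $\boldsymbol\alpha$ and $\zeta$. After subtracting $K^2/4$, the relative motion is governed by
\begin{equation}
h(\cp k)=(\cp k+\cp A)^2+Z,\qquad \cp A=(\boldsymbol\alpha_1-\boldsymbol\alpha_2)/2,
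\end{equation}
with $Z=(\boldsymbol\alpha_1+\boldsymbol\alpha_2)\cdot\cp K/2+\zeta_1+\zeta_2-\cp A^2$. The matrix $\cp A$ exchanges singlet and triplet, while $Z$ preserves them. Hence
\begin{equation}
(\cp A\cdot\hat{\cp r})\,\Y_\mu=\lambda_\mu\Y_s+\D_\mu , \label{mix}
\end{equation}
where $\lambda_\mu$ is a number and $\D_\mu$ is a singlet d-wave. With $\cp B=i\cp A\times\cp A$ and $\cp L$ the relative orbital angular momentum, we set
\begin{equation}
\begin{gathered}
\Lambda^{(0)}_{\mu\nu}=\lambda_\mu^*\lambda_\nu,\qquad \Lambda^{(2)}_{\mu\nu}=\langle\D_\mu|\D_\nu\rangle,\\
W=Z+\cp B\cdot\cp L,\qquad W_{\mu\nu}=\langle\Y_\mu|W|\Y_\nu\rangle .
\end{gathered}
\end{equation}

The small parameter is $\epsilon=qr_0$, where $q$ is a momentum such that $\|\cp A\|\lesssim q$ and $\|Z\|,|E|\lesssim q^2$. The potential in each resonant channel may be detuned by $O(q^2)$, so that $|1/v_\mu|\lesssim q^2/r_0$. This is the range in which the p-wave level competes with the SOC. The quantities $N$, $N_o$, $r_p$ and $\gamma$ always take their on-resonance values. Constants in error terms depend only on the resonant potential and on the constants implied by $\lesssim$.

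To identify the short-range behavior we split the free Green function $G=(h-E)^{-1}$ into a singular and a smooth part, using the plane-wave method of Ref.~\cite{John}. With $x=\cp n\cdot\cp r$,
\begin{equation}
G(\cp r)=\int\frac{d\Omega_{\cp n}}{16\pi^3}\int_{-\infty}^{\infty}dk\,\frac{k^2e^{ikx}}{h(k\cp n)-E}.
\end{equation}
In the continuum $E$ stands for $E+i0^+$. At large $k$ we have $k^2(h-E)^{-1}=1+\sum_{j\ge1}C_jk^{-j}$, with $\|C_j\|\le(\mathrm{const}\,q)^j$ and
\[
C_1=-2\cp A\cdot\cp n,\qquad C_2=4(\cp A\cdot\cp n)^2-\cp A^2-Z+E .
\]
The leading 1 gives $1/(4\pi r)$. For the rest we close the contour according to the sign of $x$. The $k$ integral becomes $\pi i[\mathrm{sgn}(x)(\Sigma_++\Sigma_-)+\Sigma_+-\Sigma_-]$, where $\Sigma_\pm$ sums the residues in the upper or lower half plane. Evaluating $\Sigma_++\Sigma_-$ on a large circle gives $G=S+R$, with
\begin{align}
S(\cp r)&=\frac1{4\pi r}+i\sum_{j\ge1}\int\frac{d\Omega_{\cp n}}{16\pi^2}\,\mathrm{sgn}(x)\,C_j\frac{(ix)^{j-1}}{(j-1)!},\nonumber\\
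R(\cp r)&=i\int\frac{d\Omega_{\cp n}}{16\pi^2}\,(\Sigma_+-\Sigma_-)\frac{k^2e^{ikx}}{h(k\cp n)-E}. \label{SR}
\end{align}
The $j$th term of $S$ is $O(q^jr^{j-1})$ and has parity $(-1)^j$. The function $R$ is smooth, and by scaling its $j$th derivatives are of order $q^{j+1}$ at any fixed $\cp A/q$, $Z/q^2$, $E/q^2$ where $G$ is finite. We need only the weaker bound
\begin{equation}
\|\partial^jR(\cp r)\|\lesssim q^j/r_0\qquad(j\le4,\ r\le2r_0), \label{Rbound}
\end{equation}
which also admits energies close to a divergence of $G$.

We next apply the spin rotation of Refs.~\cite{Zhang,Guan}, $\tilde\Psi=e^{i\cp A\cdot\cp r}\Psi$, and mark rotated quantities by a tilde. The angular integrals in Eq.~(\ref{SR}) give
\[
4\pi rS(\cp r)=e^{-i\cp A\cdot\cp r}+(Z-E)r^2/2+O(q^3r^3).
\]
To second order,
\[
e^{i\cp A\cdot\cp r}e^{-i\cp A\cdot(\cp r-\cp r')}e^{-i\cp A\cdot\cp r'}=1+\tfrac i2\cp B\cdot(\cp r\times\cp r').
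\]
Since $\cp L|\cp r-\cp r'|=i\cp r\times\cp r'/|\cp r-\cp r'|$, it follows that
\begin{equation}
\tilde S(\cp r,\cp r')=\frac1{4\pi|\cp r-\cp r'|}+(W-E)\frac{|\cp r-\cp r'|}{8\pi}+O(q^3). \label{St}
\end{equation}

Smooth functions are described by their Taylor coefficients along $\chi_s=\Y_s$ and $\chi_\mu=r\Y_\mu/3$. We use the common index $\alpha=s,\mu$, with $l_s=0$ and $l_\mu=1$. For the rotated plane wave $e^{i(\cp k+\cp A)\cdot\cp r}$ these coefficients are
\begin{equation}
b_s=\sqrt{4\pi}\langle00|,\qquad b_\mu=3i\!\int\! d\Omega\,\Y_\mu^\dagger\,\hat{\cp r}\cdot(\cp k+\cp A).
\end{equation}
The coefficient of $\chi_\alpha(\cp r)\chi_\beta^\dagger(\cp r')$ in $\tilde R$ is therefore
\begin{equation}
\Pi_{\alpha\beta}=i\int\frac{d\Omega_{\cp n}}{16\pi^2}\,(\Sigma_+-\Sigma_-)\,b_\alpha\frac{k^2}{h(k\cp n)-E}b_\beta^\dagger , \label{Pi}
\end{equation}
where $b^\dagger_\beta$ is continued from real $k$. This matrix needs no cutoff.

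A zero-range wave function is $\tilde\Psi=\tilde\Psi_{\rm in}+\tilde G\rho$, where $\rho$ is a point monopole in $\Y_s$ plus point dipoles in the $\Y_\mu$, with strengths $f_\alpha=\langle\chi_\alpha|\rho\rangle$. By Eq.~(\ref{St}), its projections on $\Y_s$ and $\Y_\mu$ behave as
\begin{equation}
\begin{aligned}
\tilde\psi_s&=\frac{f_s}{r}-c_s+O(r),\\
\tilde\psi_\mu&=\frac{f_\mu}{r^2}+\frac12\sum_\nu(E-W)_{\mu\nu}f_\nu-\frac{c_\mu}{3}r+O(r^2).
\end{aligned}\label{short}
\end{equation}
Here $c=-b_{\rm in}-\Pi f$, and $b_{\rm in}$ collects the coefficients of the incident wave. The new BC is $c=Mf$, with the Hermitian matrix
\begin{equation}
\begin{aligned}
M_{ss}&=1/a_s,\qquad M_{s\mu}=M_{\mu s}^*=i\gamma_{sp}\lambda_\mu,\\
M_{\mu\nu}&=\Big(\frac1{v_\mu}-\frac{r_pE}{2}\Big)\delta_{\mu\nu}-N_oW_{\mu\nu}\\
&\quad-\gamma_0\Lambda^{(0)}_{\mu\nu}-\gamma_2\Lambda^{(2)}_{\mu\nu}.
\end{aligned}\label{BC}
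\end{equation}
It gives the scattering matrix $T=b_{\rm out}^\dagger(M+\Pi)^{-1}b_{\rm in}$, and bound states at $\det(M+\Pi)=0$.

Our main result is that the finite-range problem reduces to this BC. \emph{For small $\epsilon$ and any energy obeying Eq.~(\ref{Rbound}), the exact $T$ matrix between antisymmetrized plane waves of unit amplitude is}
\begin{equation}
\begin{gathered}
T=(b+\delta b)_{\rm out}^\dagger F^{-1}(b+\delta b)_{\rm in}+O(\epsilon^2r_0),\\
F=M+\Pi+\delta M,\\
\delta M_{\alpha\beta}=O(\epsilon^2q^{l_\alpha+l_\beta}/r_0),\qquad \delta b_\alpha=O(\epsilon^2q^{l_\alpha}).
\end{gathered}\label{error}
\end{equation}
\emph{Below threshold $F$ is Hermitian and strictly increasing in $E$, and the exact bound states correspond one to one to its null vectors.} The natural sizes of $M$, $\Pi$ and $\delta M$ stand in the ratio $1:\epsilon:\epsilon^2$. The error is thus small even compared with $\Pi$, which sets the width of the resonance.

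The proof has three steps, and in it we set $r_0=1$. The first step is an exact reduction by a bordered (Grushin) problem \cite{SZ}. All operators act on antisymmetric functions in the ball $r<1$. Let $G_0$ be $1/(4\pi|\cp r-\cp r'|)$ on open channels and $H_c^{-1}$ on closed ones, and write $\chi c=\sum_\alpha\chi_\alpha c_\alpha$. Given $f$ and a function $\Phi$, consider the equations for $\rho$ and $c$,
\begin{equation}
\rho=-\tilde V\psi,\quad \psi=\Phi+G_0\rho-\chi c,\quad \chi^\dagger\rho=f. \label{border}
\end{equation}
This system has the form identity plus compact, so it is invertible if it has no null vector.

On resonance and at $\cp A=0$, a null vector gives a zero-energy solution $\psi$ with $f=0$. Then $c_s=0$ because $a_s\ne0$, and $c_\mu=0$ because the Wronskian of $\psi$ with $\phi_\mu$ vanishes. So $\psi$ would be a zero-energy bound state with no tail in the resonant channels, which we have excluded. Eq.~(\ref{border}) is therefore invertible for small $\epsilon$, and its inverse is analytic in $\tilde V$.

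Since $\tilde V$ and $G_0$ are Hermitian, any two solutions obey $\langle\rho_1|\Phi_2\rangle-f_1^\dagger c_2=\langle\Phi_1|\rho_2\rangle-c_1^\dagger f_2$. The inverse thus has the form
\begin{equation}
\rho=\Xi f-Q\Phi,\qquad c=M_0f+\Xi^\dagger\Phi,
\end{equation}
with $Q$ and $M_0$ Hermitian, $\chi^\dagger\Xi=1$ and $Q\chi=0$.

Now write the full rotated Green function, including $(H_c-E)^{-1}$, as $\tilde G=G_0+\chi\Pi\chi^\dagger+Y$. We check below that $Y=O(\epsilon)$. The Lippmann-Schwinger equation $\rho=-\tilde V(\tilde\Psi_{\rm in}+\tilde G\rho)$ is Eq.~(\ref{border}) with $\Phi=\tilde\Psi_{\rm in}+Y\rho$ and $c=-\Pi f$. Put $\Xi_R=(1+QY)^{-1}\Xi$ and $\Xi_L=\Xi^\dagger(1+YQ)^{-1}$. Eliminating $\rho$ gives $Ff=-\Xi_L\tilde\Psi_{\rm in}$, and with $T=-\langle\tilde\Psi_{\rm out}|\rho\rangle$ we obtain
\begin{equation}
\begin{gathered}
F=\Pi+M_0+\Xi^\dagger Y\Xi_R,\\
T=\langle\tilde\Psi_{\rm out}|\,\Xi_RF^{-1}\Xi_L+(1+QY)^{-1}Q\,|\tilde\Psi_{\rm in}\rangle .
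\end{gathered}\label{exact}
\end{equation}
Bound states are the solutions with $\tilde\Psi_{\rm in}=0$, that is $Ff=0$. Below threshold $\Pi$ and $Y$ are Hermitian, and $\chi^\dagger\Xi_R=1$ gives $dF/dE=\Xi_R^\dagger(d\tilde G/dE)\Xi_R>0$.

The second step is to expand Eq.~(\ref{exact}). We assign order $n$ to the terms of $\tilde V$ and $\tilde S$ that are proportional to $q^n$, and order 2 to the detuning and to $EH_c^{-2}$. We also assign order $n$ to the Taylor term of $\tilde R$ of degree $n$ in $(\cp r,\cp r')$, which is $O(\epsilon^n)$ by Eq.~(\ref{Rbound}). A term of order $n$ changes parity exactly when $n$ is odd. Hence $ss$ and $\mu\nu$ elements contain only even orders, and $s\mu$ elements only odd orders.

On antisymmetric functions the constant term of $\tilde R$ is $\chi_s\Pi_{ss}\chi_s^\dagger$, which has been subtracted. So $Y=Y_1+Y_2+Y_3+O(\epsilon^4)$. By Eq.~(\ref{St}), $\tilde S$ does not contribute to $Y_1$, which only connects $\chi_s$ with the nonresonant p-waves. The zeroth-order source $\Xi_\mu^{(0)}=-V\phi_\mu$ is orthogonal to both, so $Y_1\Xi^{(0)}_\mu=0$ and $\Xi_\mu^{(0)\dagger}Y_1=0$. The $ss$ element of $\Xi^\dagger Y\Xi_R$ is therefore $O(\epsilon^2)$, and its mixed elements are $O(\epsilon^3)$. Up to $O(\epsilon^4)$, its $\mu\nu$ elements are
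\begin{equation}
\Xi_\mu^{(0)\dagger}Y_2\Xi_\nu^{(0)}=N_o(E-W)_{\mu\nu}+(N-N_o)E\delta_{\mu\nu}. \label{norm}
\end{equation}
The first term follows from Eq.~(\ref{St}), because $r/(8\pi)$ has the Fourier transform $-1/k^4$ and the open part of $\Xi_\mu^{(0)}$ is $-\nabla^2\phi_\mu$. The second comes from $EH_c^{-2}$. There is no contribution from $\tilde R$, whose $\mu\nu$ part at this order is in $\Pi$.

The same counting applies to the plane waves. We have $\Xi_L\chi b=b$ exactly, and $\tilde\Psi_{\rm in}-\chi b_{\rm in}$ starts with a first-order nonresonant p-wave, which is orthogonal to every $\Xi_\alpha^{(0)}$. By parity, $\delta b_s=O(\epsilon^2)$ and $\delta b_\mu=O(\epsilon^3)$. The outgoing wave is treated in the same way. The last term of $T$ is $O(\epsilon^2)$ because $Q\chi=0$.

The third step is to compute $M_0$. Without the rotation it equals $\mathrm{diag}(1/a_s,1/v_\mu)$. Let $\psi_\alpha$ and $\psi'_\alpha$ solve Eq.~(\ref{border}) for $V$ and $\tilde V$ respectively, with $\Phi=0$ and unit strength in channel $\alpha$. Comparing $\langle\rho_\alpha|\psi'_\beta\rangle$ with $\langle\psi_\alpha|\rho'_\beta\rangle$ shows that the rotation changes $M_0$ by
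\begin{equation}
\Delta_{\alpha\beta}=-\langle\psi_\alpha|\tilde V-V|\psi'_\beta\rangle .
\end{equation}
With $X=\cp A\cdot\cp r$, the expansion is $\tilde V-V=i[X,V]-\frac12[X,[X,V]]+\dots$. The open part of $V\phi_\mu$ is $\sigma\Y_\mu/r$, so Eq.~(\ref{mix}) gives
\begin{align*}
&i[X,V]\phi_\mu=-i(\lambda_\mu w_0\Y_s+w_2\D_\mu)/r,\\
&\psi'_\mu=\phi_\mu+i(\lambda_\mu y_0\Y_s+y_2\D_\mu)/r+O(\epsilon^2),\\
&-\tfrac12\langle\phi_\mu|[X,[X,V]]|\phi_\nu\rangle=\sum_{l=0,2}\Lambda^{(l)}_{\mu\nu}\int ru_pw_l\,dr .
\end{align*}
In the second line, $f_s=0$ is what requires $y_0\propto r$ outside the potential. Using parity once more,
\begin{gather*}
\Delta_{ss}=O(\epsilon^2),\qquad\Delta_{s\mu}=i\gamma_{sp}\lambda_\mu+O(\epsilon^3),\\
\Delta_{\mu\nu}=-\gamma_0\Lambda^{(0)}_{\mu\nu}-\gamma_2\Lambda^{(2)}_{\mu\nu}+O(\epsilon^4).
\end{gather*}
Adding Eq.~(\ref{norm}) gives Eq.~(\ref{BC}) and completes the proof.

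Next we show that the three constants are independent of each other and of all free-space scattering data. Take local $V_0,V_2$, and choose $r_0$ so that $V$ vanishes in a thin shell just inside $r_0$. Following Ekstein \cite{Ekstein}, replace $h_l$ by $e^{tP_l}h_le^{-tP_l}$. Here $P_l$ is a real antisymmetric operator of finite rank, built from smooth functions supported in $(0,r_0)$. This changes no phase shift at any energy and no binding energy. Define
\[
z_l=ru_p-y_l,\quad d_0=u_p'+u_p/r,\quad d_2=u_p'-2u_p/r .
\]
Direct differentiation gives $h_lz_l=-2d_l$. Varying Eq.~(\ref{gamma}) gives $\delta\gamma_l=\langle z_l|\delta V_l|z_l\rangle$ and $\delta\gamma_{sp}=\langle u_s|\delta V_0|z_0\rangle$. With $\delta V_l=t[P_l,h_l]$, at $t=0$,
\begin{equation}
\frac{d\gamma_l}{dt}=-4\langle z_l|P_ld_l\rangle,\qquad \frac{d\gamma_{sp}}{dt}=-2\langle u_s|P_0d_0\rangle .
\end{equation}

The function $P_ld_l$ can be any smooth function supported in $(0,r_0)$ and orthogonal to $d_l$. The three derivatives are therefore arbitrary if the sets $\{z_2,d_2\}$ and $\{u_s,z_0,d_0\}$ are each linearly independent. The first is, because $z_2=1+\mathrm{const}/r^2$ and $d_2=-3/r^2$ in the shell. For the second, note that $d_0$ vanishes in the shell but not identically, since $u_p$ is regular at the origin. If $d_0$ were a combination of $u_s$ and $z_0$, it would solve $h_0d_0=\mathrm{const}\cdot d_0$ and so vanish everywhere. Also, $z_0$ is not a multiple of $u_s$, because $h_0z_0\neq0$. Interactions with identical free-space scattering thus fill an open set of $(\gamma_{sp},\gamma_0,\gamma_2)$.

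The d-wave constant is not small, even without a d-wave interaction. From $w_2=h_2(ru_p)+2d_2$ we get $\gamma_2=5N_o+2\langle d_2|z_2\rangle$. If $V_2=0$, as in Ref.~\cite{Cui17}, then $z_2'+2z_2/r=2u_p$ and $\langle d_2|z_2\rangle=-2N_o$. Hence $\gamma_2=N_o\ge1/r_0$.

To compare with earlier work, take isotropic SOC at $\cp K=0$, with single-particle energies $(k\pm\lambda)^2/2$. Then $\cp A=\lambda(\boldsymbol\sigma_1-\boldsymbol\sigma_2)/2$, and on triplets $W=-\lambda^2\cp L\cdot(\boldsymbol\sigma_1+\boldsymbol\sigma_2)/2$. Resonant channels with $J=2$ have $\lambda_\mu=0$ and $\Lambda^{(2)}=2\lambda^2/5$, so they probe only $\gamma_2$. The $J=0$ channel has $\lambda_p=\lambda$, $\Lambda^{(2)}=0$ and $W=2\lambda^2$. For a spin-independent potential, Eq.~(\ref{BC}) then just replaces $E$ by $E-2\lambda^2$. This is the p-wave shift of Ref.~\cite{Guan}, with our zero of energy.

Undoing the rotation at $J=0$, the s-wave part of Eq.~(\ref{short}) becomes $(f_s-i\lambda f_p)/r-c_s$, and the p-wave coefficient of $r$ becomes $-c_p/3+i\lambda c_s$. The amplitudes in Eq.~(9) of Ref.~\cite{ZhangPeng} are thus $\alpha_0=f_s-i\lambda f_p$ and $\alpha_1=if_p$. On resonance, the parameters called $u$, $v$ and $c_1$ there are
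\begin{equation}
\begin{gathered}
u=-\frac1{a_s}-\gamma_{sp},\qquad v=-\frac1{a_s}-\frac{\gamma_{sp}}3,\\
c_1=\frac1{a_s}+\frac{4\gamma_{sp}-\gamma_0-2N_o}{3}.
\end{gathered}
\end{equation}
The other three parameters of that work are of the order of $\delta M$. We see that the two parameters of Ref.~\cite{Peng} obey $u-3v=2/a_s$. As a check, a spin-independent square well on p-wave resonance has $a_s=r_0$ and $N_o=3/(2r_0)$. We then get $c_1=0$, which is also the resonant value of Eq.~(30) of Ref.~\cite{ZhangPeng}.

We turn to the molecules in the setting of Ref.~\cite{Cui17}: isotropic SOC, $\cp K=0$, $\Y_p=Y_{10}|10\rangle$ and $E=-\kappa^2$. Here $\lambda_p=\lambda/\sqrt3$, $\Lambda^{(2)}=4\lambda^2/15$, $W_{pp}=0$ and $b_p=i\sqrt{12\pi}(k_z\langle10|+\lambda\langle00|)$. The eigenvectors of $h(k\cp n)$ with energies $(k\pm\lambda)^2$ have $b_s=\sqrt{2\pi}$ and $b_p=i\sqrt{6\pi}(\lambda\pm kn_z^2)$. The other two have energy $k^2+\lambda^2$, $b_s=0$ and total weight $|b_p|^2=12\pi k^2n_z^2(1-n_z^2)$. The residues in Eq.~(\ref{Pi}) give
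\begin{equation}
\begin{gathered}
\Pi_{ss}=\frac{\lambda^2-\kappa^2}{\kappa},\qquad\Pi_{sp}=-\frac{2i\lambda^3}{\sqrt3\,\kappa},\\
\Pi_{pp}=\frac{8\lambda^4-3\lambda^2\kappa^2+3\kappa^4}{5\kappa}+\frac25(\lambda^2+\kappa^2)^{3/2}.
\end{gathered}
\end{equation}
The condition $\det(M+\Pi)=0$ reads
\begin{equation}
\begin{gathered}
X_sX_p=\frac{\lambda^2}{3}\Big(\gamma_{sp}-\frac{2\lambda^2}{\kappa}\Big)^2,\qquad X_s=\frac1{a_s}+\Pi_{ss},\\
X_p=\frac1{v_p}+\frac{r_p\kappa^2}2-\frac{5\gamma_0+4\gamma_2}{15}\lambda^2+\Pi_{pp}.
\end{gathered}\label{mol}
\end{equation}
The equation $X_s=0$ describes the s-wave molecule of Ref.~\cite{Vijay}. Since the right side of Eq.~(\ref{mol}) is nonnegative, the s- and p-wave levels repel.

The count of molecules can be made exact. \emph{Fix $1/a_s\le0$ and a window $|1/v_p|\lesssim\lambda^2/r_0$. There are constants $\delta_1,\delta_2>0$ such that, for small $\lambda r_0$ and every detuning in the window, the finite-range Hamiltonian has exactly two molecules with $\delta_1\lambda^2r_0<\kappa<\delta_2/r_0$. The roots of Eq.~(\ref{mol}) give them with relative error $O(\kappa r_0)$.}

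To prove this, take $q=\max(\lambda,\kappa)$. The residues in $R$ are $O(q^2/\kappa)$, so Eq.~(\ref{Rbound}) holds on the whole interval. The $1/\kappa$ terms of $\Pi$ form a positive definite matrix, with determinant $4\lambda^6/(15\kappa^2)$. For small $\delta_1$ they dominate at the lower end, so $F>0$ there. At the upper end, for small $\delta_2$ and $\lambda r_0\ll\delta_2^2$, we have $F_{ss}\le-\kappa/2$, $F_{pp}\le-N\kappa^2/2$ and $F_{sp}=O(\lambda/r_0+\kappa^3r_0)$, so $F<0$. Since $F$ is strictly monotonic, each of its two eigenvalues crosses zero exactly once.

For the accuracy, differentiating and using $|r_p|\ge2/r_0\gg q$ gives
\[
-\frac{d(M+\Pi)}{d\kappa}\ge\frac{\mathrm{const}}{\kappa^2}\,\mathrm{diag}(q^2,q^4).
\]
Eq.~(\ref{error}) gives $\pm\delta M\le\mathrm{const}\,r_0\,\mathrm{diag}(q^2,q^4)$. So $F(\kappa)$ lies between the values of $M+\Pi$ at $\kappa(1\pm\mathrm{const}\,\kappa r_0)$, which proves the claim.

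Eq.~(\ref{mol}) also describes overlapping resonances. At $1/a_s=1/v_p=0$ and $\gamma_{sp}\ne0$, its larger root as $\lambda r_0\to0$ is
\begin{equation}
\kappa\simeq\Big(\frac{2\gamma_{sp}^2\lambda^2}{3|r_p|}\Big)^{1/3}.
\end{equation}
This satisfies $\lambda\ll\kappa\ll1/r_0$. The binding energy thus scales as $\lambda^{4/3}$, far exceeds the SOC energy $\lambda^2$, and measures $|\gamma_{sp}|$ directly.

It remains to explain why no molecule was found near resonance in Ref.~\cite{Cui17}. There the SOC is switched on at $r_0$, and $\psi'/\psi$ is kept continuous in each channel. The radial current is $2\,\mathrm{Im}\,\Psi^\dagger\partial_r\Psi$ inside but $2\,\mathrm{Im}\,\Psi^\dagger(\partial_r+i\cp A\cdot\hat{\cp r})\Psi$ outside, so this rule does not conserve probability. To see the effect, combine Eqs.~(9)--(11) of that paper with $\psi_s\propto1/r-1/a_s$ and eliminate the amplitude ratio. For $\kappa\sim\lambda$ and to leading order in $\lambda r_0$, the result is
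\[
X_s\Big(\frac1{v_p}+\frac{r_p\kappa^2}2+\frac{\lambda^2}{15r_0}\Big)=-\frac{2\lambda^2}{3r_0}\Big(\kappa+\frac{\lambda^2}\kappa\Big).
\]
The right side is negative, so the two levels attract and leave the real axis where they would cross. No Hermitian model can do this, at any $\lambda r_0$ and wherever the SOC acts. By the min-max principle, lowering the closed-channel potential moves every bound level continuously and never upward. A molecule present on the $v_p<0$ side must therefore survive through the resonance.

In summary, we have derived a Hermitian, cutoff-free BC for spin-orbit coupled fermions near a p-wave resonance and bounded its error. Three independent constants, together with $a_s$, $v_\mu$, $r_p$ and the open-channel fraction, describe every linear SOC, Zeeman field and total momentum. For isotropic SOC and negative $a_s$, the s- and p-wave molecules both survive across the resonance.

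Finally, we comment on experiments. In the one-dimensional Raman scheme \cite{Lin,Wang,Cheuk}, the rotation $e^{i\cp A\cdot\cp r}$ returns the relative motion to the laboratory frame. If the interaction is specified in that frame and conserves the total $\sigma_z$, then $\tilde V$ is the laboratory potential and $\Delta=0$ in the third step of the proof. Eq.~(\ref{BC}) then holds with all three constants set to zero, so free-space resonance data suffice. The constants are needed when a spin-dependent interaction is fixed in the frame where the SOC is uniform. Our error bounds concern two atoms and strictly finite range. Extending them to van der Waals tails and to more particles remains open.

\end{document}
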